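\documentclass[prd,eqsecnum,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{DeWitt wave function in Ho\v{r}ava-Lifshitz cosmology\\ with all tensor modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the DeWitt wave function of a closed universe in $d+1$ dimensional Ho\v{r}ava-Lifshitz (HL) gravity with all tensor harmonics present, for every $d\geq3$ and every value of the scale factor. The action is kept to second order in the perturbations, but no semiclassical or adiabatic approximation is made. We prove that the DeWitt solutions of the Wheeler-DeWitt equation, and all their correlation functions, converge as the cutoff on the harmonics is removed, once the $d+1$ couplings of the minisuperspace potential are renormalized. The counterterm is explicit. It contains the zero-point energy and a resummed ring energy, which comes from the quantum motion of the scale factor and generically diverges for $d\geq4$. We count the resulting wave functions. We also show, with an error bound, that their tensor spectrum is scale-invariant at short wavelengths for a universe of any finite size.
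\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ho\v{r}ava-Lifshitz (HL) gravity~\cite{Horava} improves the ultraviolet behavior of general relativity by adding higher spatial derivatives. In $d$ spatial dimensions it has the anisotropic scaling $t\to b^zt$, $\vec x\to b\vec x$ with $z=d$, and its projectable version is perturbatively renormalizable~\cite{Barvinsky}. This scaling also produces scale-invariant cosmological perturbations~\cite{Mukohyama}. One may therefore hope that the theory has a sensible quantum cosmology even when arbitrarily short wavelengths are kept.

In the canonical approach the state of the universe solves the Wheeler-DeWitt (WDW) equation, and DeWitt proposed that it should vanish at the classical singularity~\cite{DeWitt}. Matsui, Mukohyama and Naruko~\cite{MMN} tested this proposal with one tensor mode, by expanding in powers of the scale factor $a$. They found a normalizable solution in HL gravity and none in general relativity. Martens, Matsui and Mukohyama~\cite{MMM} carried the expansion to relative order $a^2$ in any dimension, and followed it numerically to finite $a$ for $d=3$. Since then, Mondal and Mukohyama~\cite{Mondal} have treated the two anisotropies of a nearly isotropic Bianchi IX universe in HL gravity. In general relativity, the DeWitt condition has been studied for one-loop functional integrals~\cite{Esposito} and for exact minisuperspace kernels~\cite{Matsui}.

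The inclusion of the remaining tensor modes was left open in Ref.~\cite{MMN}, and it matters for the conclusions. With a single mode of harmonic number $n$, the wave function behaves as $a^c$, where $c^2+(p-1)c+\omega_n(4N+1)-2g_d=0$~\cite{MMM}. Here $p$ is the ordering parameter, $g_d$ is a coupling, $N\geq0$ is an integer and $\omega_n\propto n^d$. At fixed couplings this equation has no positive root for large $n$, which is the regime where scale invariance is read off. The zero-point energies must be summed and renormalized.

There is a second difficulty. The vacuum of the perturbations depends on $a$, and the WDW operator differentiates with respect to $a$. For $d\geq4$ the vacua at different $a$ generically do not even lie in one Fock space. Infinitely many modes are usually handled semiclassically~\cite{HH}. Schander and Thiemann~\cite{ST} identified a similar Fock space obstruction in general relativity, and treated it by a canonical transformation valid to second order followed by an adiabatic expansion. To our knowledge, no solution with infinitely many modes and $a$-dependent frequencies has been constructed in HL cosmology.

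Here we give such a construction for every $d\geq3$, with arbitrary relevant deformations and for all $a>0$. It uses several known ideas. Graviton pairs are written as bosons, following Dyson and Maleev~\cite{DM}. Their most singular interaction is removed by a Bogoliubov transformation, as in the ring summation for the electron gas~\cite{GB}; see Refs.~\cite{Derezinski,Gamet} for the renormalization of quadratic Hamiltonians. The transformation is truncated according to the particle number, in the spirit of Glimm~\cite{Glimm}. The new step is a cutoff-independent bound on every order of the small-$a$ expansion, which is strong enough to reach any value of $a$.

Section~\ref{sec:frame} sets up the WDW equation and its counterterm. Section~\ref{sec:main} constructs the wave function and computes its spectrum, and Sec.~\ref{sec:concl} concludes. The appendices treat finitely many modes and prove two auxiliary estimates.

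\section{Framework}
\label{sec:frame}

\subsection{Ho\v{r}ava-Lifshitz gravity}

We use the model and the normalizations of Ref.~\cite{MMM}. The action is
\begin{equation}
S_{\rm HL}=\frac{{\cal M}_{\rm HL}^{d-1}}{2}\int\dd t\,\dd^dx\,N\sqrt g\,\bigl(K^{ij}K_{ij}-\lambda K^2+{\cal L}_V\bigr)\,,
\end{equation}
with $d\geq3$, $\lambda>1/d$ and lapse $N=N(t)$. The potential ${\cal L}_V$ is a combination of parity-even curvature invariants with at most $2d$ spatial derivatives.

\subsection{Cosmological setup}

We consider one connected component of space, with metric $a^2(\Omega_{ij}+h_{ij})$. Here $\Omega_{ij}$ is the metric of the unit $d$-sphere and $h_{ij}$ is transverse and traceless. The tensor harmonics with Laplacian eigenvalue $-[n^2+(d-3)n-d]$, $n\geq3$, form what we call the \emph{shell} $n$. Their number $D_n$ is a polynomial in $n$ of degree $d-1$~\cite{Rubin}. For instance, $D_n=2(n^2-4)$ when $d=3$.

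To second order in $h_{ij}$, the model is specified by~\cite{MMM}
\begin{equation}
U(a)=2\sum_{j=1}^{d}g_j\,a^{2(d-j)}-2g_0a^{2d}-2{\cal C}a^d\,,\qquad
\omega_n(a)^2=\frac1{{\cal V}^2}\sum_{j=0}^{d}f_{d-j}(n)\,a^{2j}\,.
\end{equation}
The constant ${\cal V}$ is ${\cal M}_{\rm HL}^{d-1}$ times the volume of the unit sphere, and ${\cal C}$ is the separation constant of the projectable theory. The $g_j$ are real constants, and $f_j(n)$ is a real polynomial of degree at most $2j$. The term $f_0$ is absent from the equation of Ref.~\cite{MMM}, but we allow it. We assume only that
\begin{equation}
\label{assume}
f_d(n)\ \text{has degree exactly $2d$ and is positive for all } n\geq3\,.
\end{equation}
In particular, low shells may become tachyonic at finite $a$. By Eq.~\eqref{assume}, $\omega_n(0)$ lies between two positive multiples of $n^d$. There is also a $\rho>0$ such that
\begin{equation}
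\label{disc}
\bigl|\omega_n(a)^2/\omega_n(0)^2-1\bigr|\leq\tfrac12\qquad\text{for all $n\geq3$ and all complex $a$ with } |a|\leq\rho n\,.
\end{equation}
With $\vt=a\,\partial/\partial a$, we define on this disc the even analytic functions
\begin{equation}
\ep_n=4\omega_n\,,\qquad \kappa_n=\frac{\vt\omega_n}{2\omega_n}\,,\qquad v_n=\sqrt{D_n}\,\kappa_n\,.
\end{equation}

\subsection{Canonical quantization}

Let $\mathfrak h_n\in\mathbb R^{D_n}$ collect the rescaled amplitudes of Ref.~\cite{MMM} in the shell $n$, and put $q_n={\cal V}\mathfrak h_n$. We keep the shells $n\leq L$, multiply the WDW equation by $2a^2$, and write $\Psi=a^{(1-p)/2}\psi$ with $p$ real. This gives
\begin{equation}
\label{WDW}
{\cal W}_L\psi\equiv\Bigl[\vt^2-\frac{(1-p)^2}4-U(a)-\delta U_L(a)+\sum_{n=3}^LH_n(a)\Bigr]\psi=0\,,\qquad
H_n=-\partial_{q_n}^2+\omega_n^2\,|q_n|^2\,.
\end{equation}
To specify the counterterm $\delta U_L$, we introduce the ring energy
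\begin{equation}
\label{ring}
{\cal R}_{k,L}(a)=\frac1{2\pi}\int_0^\infty\dd s\,\ln\Bigl(1-\sum_{k<n\leq L}\Pi_n\Bigr)\,,\qquad
\Pi_n=\frac{2\ep_nv_n^2}{s^2+\ep_n^2}\,,
\end{equation}
which is analytic near $a=0$. We then set
\begin{equation}
\label{counter}
\delta U_L(a)=\Bigl[\,\sum_{n=3}^LD_n\omega_n(a)+{\cal R}_{2,L}(a)\Bigr]_{\leq2d}\,,
\end{equation}
where the bracket denotes the Taylor polynomial through $a^{2d}$. This is a polynomial of degree at most $d$ in $a^2$, so it only shifts $g_0,\dots,g_d$. From now on the $g_j$ are the renormalized couplings.

Let $\hat E=\sum_n[H_n(0)-D_n\omega_n(0)]$ be the excitation energy at $a=0$. We denote its normalized occupation-number eigenstates by $\xi$ and their eigenvalues by $E_\xi$. Even for $L=\infty$, only finitely many $\xi$ lie below any given energy. The part of ${\cal W}_L$ of order $a^0$ is
\begin{equation}
\label{order0}
\vt^2-\sigma+\hat E\,,\qquad \sigma=\tfrac14(1-p)^2+2g_d\,.
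\end{equation}
It annihilates $a^\nu\xi$ when $\nu^2=\sigma-E_\xi$, and also $\xi\ln a$ when this root is $\nu=0$. We call these expressions the \emph{leading terms}. The corresponding exponent of $\Psi$ is $c=\nu+(1-p)/2$, and it obeys
\begin{equation}
\label{indicial}
c^2+(p-1)c+E_\xi-2g_d=0\,.
\end{equation}

As in Refs.~\cite{MMN,MMM}, we impose the DeWitt condition through a series. A \emph{DeWitt wave function} is a finite linear combination of solutions
\begin{equation}
\label{series}
\Psi=a^c\sum_{i\geq0}a^iF_i\,,\qquad \operatorname{Re}c>0\,,
\end{equation}
where each $F_i$ is a Schwartz function of the $q_n$. We allow $c$ to be complex and $F_i$ to depend polynomially on $\ln a$, so that no value of the couplings has to be excluded. Appendix~\ref{app:finite} shows that, for finite $L$, every such series converges for all $a>0$. It also shows that any choice of one solution for each leading term with $\operatorname{Re}c>0$ is a basis.

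Finally we must say where the limit $L\to\infty$ is taken. For $n\geq a/\rho$, let $\Phi_n(a)$ be the normalized positive ground state of $H_n(a)$. We identify a square-integrable function $\Psi$ of $q_3,\dots,q_L$ with $\Psi\otimes\Phi_{L+1}(a)\otimes\Phi_{L+2}(a)\otimes\cdots$. The completion of these vectors is the Fock space ${\cal H}_a$. Its dependence on $a$ is governed by
\begin{equation}
-\ln\langle\Phi_n(a),\Phi_n(a')\rangle=\frac{D_n}2\ln\frac{\omega_n(a)+\omega_n(a')}{2\sqrt{\omega_n(a)\omega_n(a')}}={\cal O}(n^{d-5})\,.
\end{equation}
For $d=3$ this is summable, and all the ${\cal H}_a$ coincide. For $d\geq4$ and $a\neq a'$ it is not summable if $f_{d-1}$ has its full degree.

\section{DeWitt wave function with all tensor modes}
\label{sec:main}

In this section we prove the following, for every $d\geq3$, every $p$, and all couplings that obey Eq.~\eqref{assume}.
\begin{enumerate}
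\item[(i)] For each leading term with $\operatorname{Re}c>0$, there are DeWitt wave functions $\Psi_L$ with that leading term such that $\Psi_L(a)$ has a limit $\Psi(a)\in{\cal H}_a$ as $L\to\infty$. The convergence is uniform on $0<a\leq a_*$ for every finite $a_*$. The same holds for $P\Psi_L$, where $P$ is any polynomial in finitely many amplitudes and momenta.
\item[(ii)] As $a\to+0$ one has $\|\Psi(a)\|=a^{\operatorname{Re}c}[1+o(1)]$, with an extra factor $|\ln a|$ for a logarithmic leading term. The limits belonging to different leading terms are linearly independent. A nonzero combination of them vanishes at most at isolated values of $a>0$.
\item[(iii)] In any such combination, each component $\mathfrak h$ of $\mathfrak h_n$ has the normalized variance
\begin{equation}
\label{spectrum}
\langle\mathfrak h^2\rangle=\frac{1+{\cal O}\bigl(n^{-(d+2)/2}\bigr)}{2{\cal V}^2\,\omega_n(a)}\qquad(n\to\infty)\,,
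\end{equation}
uniformly on compact intervals of $a>0$ on which $\Psi(a)\neq0$.
\end{enumerate}

For a power series $F=\sum_jF_ja^j$ we write $|F|_r=\sum_j|F_j|r^j$. This norm is submultiplicative. We fix a leading term and then choose three parameters, in this order: a radius $r\geq1$, an integer $n_0$ that is large given $r$, and an order $I$ that is large given $r$ and $n_0$. The letter $C$ denotes constants that may depend on the model and on the leading term. They \emph{never} depend on $r$, $n_0$, $I$, $L$ or a shell index. Our aim is to bound the coefficient of order $I$ by $(C/r)^I$.

\subsection{Instantaneous vacuum frame}

We take $n_0\geq\max(r^2,8r/\rho)$, large enough that $\xi$ has no quanta in the shells $n>n_0$, and we let $L\geq n_0$. Cauchy's estimate on the disc \eqref{disc} gives, for $n>n_0$,
\begin{equation}
\label{basic}
|\kappa_n|_{4r}+\bigl|\ep_n/\ep_n(0)-1\bigr|_{4r}\leq C\frac{r^2}{n^2}\,,\qquad
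|v_n|_{4r}\leq Cw_n\,,\qquad w_n\equiv r^2n^{(d-5)/2}\,.
\end{equation}
By increasing $n_0$ we make both of the sums
\begin{equation}
\label{eta}
\sum_{n>n_0}\frac{r^2}{n^2}\qquad\text{and}\qquad\eta\equiv\sum_{n>n_0}\frac{w_n^2}{n^d}=\sum_{n>n_0}\frac{r^4}{n^5}
\end{equation}
as small as needed.

For $n_0<n\leq L$ and $0\leq a\leq r$, let $S_n(a)$ be the unitary dilation of $q_n$ that maps $\Phi_n(0)$ to $\Phi_n(a)$. Put $S=\prod_nS_n$ and $\psi=S\varphi$. The equation is invariant under rotations of each $q_n$, so in these shells we may restrict to invariant states. They have an orthonormal basis $|m_n\rangle$, where $m_n$ counts graviton pairs. Let $A_n^+$ be half the sum of the squared creation operators of the shell, and let $A_n^-$ be its adjoint. Then
\begin{gather}
\label{su11}
A_n^+|m_n\rangle=\sqrt{(m_n+1)(m_n+D_n/2)}\;|m_n+1\rangle\,,\qquad
q_n\cdot\partial_{q_n}+\frac{D_n}2=A_n^--A_n^+\,,\\
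S^{-1}H_nS=\ep_nm_n+D_n\omega_n\,,\qquad
S^{-1}\vt S=\vt+\sum_{n_0<n\leq L}\kappa_n(A_n^--A_n^+)\,.
\end{gather}

From now on we set $\kappa_n=v_n=0$ for $n>L$. These shells then stay in the state $m_n=0$, and all cutoffs can be treated in the one space ${\cal H}_0$. We obtain
\begin{equation}
\label{Wprime}
\begin{split}
{\cal W}_L'\equiv S^{-1}{\cal W}_LS={}&\Bigl[\vt+\sum_{n>n_0}\kappa_n(A_n^--A_n^+)\Bigr]^2-\sigma+\hat E_{\rm low}+\sum_{n>n_0}\ep_nm_n\\
&+V+Y_L-{\cal R}_{n_0,L}\,.
\end{split}
\end{equation}
Here $\hat E_{\rm low}$ is the part of $\hat E$ with $n\leq n_0$, and
\begin{align}
V&=\sum_{n\leq n_0}\bigl[\omega_n(a)^2-\omega_n(0)^2\bigr]|q_n|^2-U(a)+U(0)\,,\\
\label{Y}
Y_L&=\sum_{n\leq n_0}D_n\omega_n(0)+\sum_{n_0<n\leq L}D_n\omega_n(a)+{\cal R}_{n_0,L}-\delta U_L\,.
\end{align}
Both $V$ and $Y_L$ vanish at $a=0$. Appendix~\ref{app:vac} shows that $Y_L$ converges in $|\cdot|_r$ as $L\to\infty$.

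Logarithms are handled by Frobenius' device of varying the exponent. Consider the numbers $\zeta$ with $(\zeta+i)^2=\sigma-E$ for some integer $i\geq0$ and some eigenvalue $E$ of $\hat E$ at $L=\infty$. They have no accumulation point. Choose a circle around $\nu$, of radius less than $\operatorname{Re}c$, whose closed disc contains none of them except $\nu$. On this circle
\begin{equation}
\label{denom}
\bigl|(\zeta+i)^2-\sigma+E\bigr|\geq C^{-1}\bigl[(i+1)^2+E\bigr]\,.
\end{equation}
When the right-hand side is large this follows by taking the real part, and only finitely many other pairs $(i,E)$ remain.

For $\zeta$ on the circle there is therefore a unique formal series with
\begin{equation}
\label{source}
{\cal W}_L'\,\varphi(\zeta)=a^\zeta\xi\,,\qquad\varphi(\zeta)=a^\zeta\sum_{i\geq0}\varphi_i(\zeta)\,a^i\,,\qquad\varphi_0=\frac{\xi}{\zeta^2-\nu^2}\,.
\end{equation}
The source is analytic in $\zeta$. Hence
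\begin{equation}
\label{contour}
\varphi=\frac1{2\pi\mathrm i}\oint\dd\zeta\,(\zeta+\nu)\,\varphi(\zeta)
\end{equation}
solves the homogeneous equation, with leading term $a^\nu\xi$. For $\nu=0$, omitting the factor $\zeta+\nu$ gives the leading term $\xi\ln a$. Only finitely many values of $i$ give a vanishing denominator at $\zeta=\nu$, so the powers of $\ln a$ are bounded independently of $i$ and $L$. All estimates below are uniform on the circle.

\subsection{Dressing of the ultraviolet shells}

Equation~\eqref{Wprime} cannot be estimated as it stands, because $\sum_nv_n^2$ and ${\cal R}_{n_0,L}$ may diverge. We cancel the divergences by a further transformation, adapted to the order $I$. Put
\begin{equation}
n_1=\bigl\lceil I^{1/(d-1)}\bigr\rceil\geq n_0\,,\qquad\text{so that}\qquad
D_n\leq CI\ \ (n\leq n_1)\,,\qquad D_n\geq I/C\ \ (n>n_1)\,.
\end{equation}
Up to order $I$ only ${\cal O}(I)$ gravitons are present. In the \emph{high} shells $n>n_1$ their number is thus at most of the order of the degeneracy, and pairs can be treated as bosons. The \emph{middle} shells $n_0<n\leq n_1$ will be bounded directly.

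For a high shell define $b_n^\dagger|m_n\rangle=\sqrt{m_n+1}\,|m_n+1\rangle$, and
\begin{equation}
X_n=\frac{b_n+b_n^\dagger}{\sqrt2}\,,\qquad\partial_n=\frac{b_n-b_n^\dagger}{\sqrt2}\,,\qquad
\Delta=\prod_{n>n_1}\ \prod_{0\leq l<m_n}\Bigl(1+\frac{2l}{D_n}\Bigr)^{1/2}\,.
\end{equation}
Equation~\eqref{su11} gives the Dyson-Maleev form
\begin{equation}
\Delta^{-1}A_n^+\Delta=\sqrt{D_n/2}\;b_n^\dagger\,,\qquad
\Delta^{-1}A_n^-\Delta=\sqrt{D_n/2}\;b_n+\sqrt{2/D_n}\;b_n^\dagger b_n^2\,.
\end{equation}
Below, vectors and matrices are indexed by the high shells, and $\ep={\rm diag}(\ep_n)$. After conjugation by $\Delta$, the square bracket in Eq.~\eqref{Wprime} is $\nabla_0+v\cdot\partial$, where
\begin{equation}
\nabla_0=\vt+G_{\rm mid}+G_{\rm cub}\,,\qquad
G_{\rm mid}=\sum_{n_0<n\leq n_1}\kappa_n(A_n^--A_n^+)\,,\qquad
G_{\rm cub}=\sum_{n>n_1}\kappa_n\sqrt{\frac2{D_n}}\,b_n^\dagger b_n^2\,.
\end{equation}
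The singular part of the WDW operator is now quadratic:
\begin{equation}
Q=(v\cdot\partial)^2+\sum_{n>n_1}\ep_nm_n=-\tfrac12\,\partial^T(\ep-2vv^T)\,\partial+\tfrac12X^T\ep X-\tfrac12\tr\ep\,.
\end{equation}
In the trace computations it suffices to keep $n\leq L$, since the other shells are not transformed.

Appendix~\ref{app:M} constructs a symmetric matrix $M(a)$, with real Taylor coefficients and $M(0)=1$, such that
\begin{equation}
\label{riccati}
M^{-2}\,\ep\,M^{-2}=\ep-2vv^T\,.
\end{equation}
Define $(T\chi)(X)=(\det M)^{1/2}\chi(MX)$, understood through its Taylor series in $a$. The chain rule gives $T^{-1}XT=M^{-1}X$, $T^{-1}\partial\,T=M\partial$ and $T^{-1}\vt\,T=\vt+G_T$. With $\Gamma=(\vt M)M^{-1}$,
\begin{equation}
G_T=(\Gamma X)\cdot\partial+\tfrac12\tr\Gamma=\tfrac12\sum_{k,l}\Gamma_{kl}\bigl(b_kb_l-b_k^\dagger b_l^\dagger+b_l^\dagger b_k-b_k^\dagger b_l\bigr)\,.
\end{equation}

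By Eq.~\eqref{riccati}, both matrices in $Q$ are mapped to $\Xi=M^{-1}\ep M^{-1}=M(\ep-2vv^T)M$. Hence $T^{-1}QT=b^\dagger\Xi\,b+\frac12\tr(\Xi-\ep)$. For small real $a$ the matrix $\Xi$ is positive, and $\Xi^2=M^{-1}(\ep^2-2\ep vv^T)M$. We use $\int_0^\infty\dd s\,\ln[(s^2+x^2)/(s^2+x'^2)]=\pi(x-x')$ for $x,x'>0$, together with the determinant of a rank-one perturbation. This gives
\begin{equation}
\tfrac12\tr(\Xi-\ep)=\frac1{2\pi}\int_0^\infty\dd s\,\ln\frac{\det(s^2+\ep^2-2\ep vv^T)}{\det(s^2+\ep^2)}={\cal R}_{n_1,L}\,,
\end{equation}
which is the origin of the ring term in Eq.~\eqref{counter}.

It remains to order the cross terms. Write
\begin{equation}
\nabla=T^{-1}\nabla_0T=\vt+G\,,\qquad G=G_{\rm mid}+G_T+T^{-1}G_{\rm cub}T\,.
\end{equation}
We have $T^{-1}(v\cdot\partial)T=J^--J^+$, where $J^-=(Mv)\cdot b/\sqrt2$ and $J^+=(Mv)\cdot b^\dagger/\sqrt2$. Then
\begin{equation}
\nabla(J^--J^+)+(J^--J^+)\nabla=2\nabla J^--2J^+\nabla-[\nabla,J^-+J^+]\,.
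\end{equation}
With $y=M^2v$ one has $J^-+J^+=T^{-1}(y\cdot X)T$. The commutator is therefore
\begin{equation}
T^{-1}[\nabla_0,y\cdot X]\,T=(M^{-1}\vt y)\cdot X+T^{-1}ZT\,,\qquad
Z=\sum_{n>n_1}\frac{\kappa_ny_n}{\sqrt{D_n}}\bigl(2b_n^\dagger b_n-b_n^2\bigr)\,.
\end{equation}

We now substitute $\varphi(\zeta)=\Delta T\chi$ in Eq.~\eqref{source}. Since $\Delta\xi=\xi$, we find
\begin{equation}
\label{chi}
\bigl(\vt^2-\sigma+\hat E+{\cal P}\bigr)\chi=a^\zeta\,T^{-1}\xi\,,
\end{equation}
where
\begin{equation}
\label{P}
\begin{split}
{\cal P}={}&\vt G+G\vt+G^2-T^{-1}ZT+V+Y_L+({\cal R}_{n_1,L}-{\cal R}_{n_0,L})\\
&+2\nabla J^--2J^+\nabla-(M^{-1}\vt y)\cdot X\\
&+\sum_{n_0<n\leq n_1}[\ep_n-\ep_n(0)]\,m_n+b^\dagger[\Xi-\ep(0)]\,b\,.
\end{split}
\end{equation}
Here $\vt G$ is a product of operators. Equation~\eqref{chi} is an exact identity of formal series, and every term of ${\cal P}$ raises the power of $a$.

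\subsection{Analytical estimation}

Let ${\cal F}_i$ be the space of states with at most $6i$ more gravitons than $\xi$. The operators $G$ and $J^\pm$, and the terms of Eq.~\eqref{P} that contain neither, vanish at $a=0$ and change the graviton number by at most six. Their coefficients of $a^j$ thus map ${\cal F}_i$ into ${\cal F}_{i+j}$. The same holds for $T^{\pm1}$, because $(\vt T)=TG_T$ and $(\vt T^{-1})=-G_TT^{-1}$. Consequently $\chi_i,\varphi_i\in{\cal F}_i$, and for large $I$ at most $7I$ gravitons occur through order $I$.

For an operator series we write $A\prec B$ if $\sum_jr^j\|A_j\|\leq CB$, with the norms taken on states of at most $7I$ gravitons. We use the standard Fock space bounds
\begin{equation}
\label{fock}
\|u\cdot b^\#\|\leq C\sqrt I\,\|u\|_2\,,\qquad
\Bigl\|\sum_{k,l}A_{kl}\,{:}b_k^\#b_l^\#{:}\Bigr\|\leq CI\|A\|_2\,,\qquad
\|u\cdot b\,\chi\|^2\leq C\sum_n\frac{|u_n|^2}{n^d}\,\|\hat E^{1/2}\chi\|^2\,.
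\end{equation}
Here $b^\#$ is $b$ or $b^\dagger$, and $\|\cdot\|_2$ is the $\ell^2$ or Hilbert-Schmidt norm. The last bound is the Cauchy-Schwarz inequality combined with $\sum_nn^d\|b_n\chi\|^2\leq C\|\hat E^{1/2}\chi\|^2$.

Appendix~\ref{app:M} shows that
\begin{equation}
\label{entries}
\begin{aligned}
|A_{kl}|_{2r}&\leq\frac{Cw_kw_l}{k^d+l^d}&&\text{for } A=M-1,\ M^{-1}-1,\ \Gamma\,,\\
|u_n|_{2r}&\leq Cw_n&&\text{for } u=Mv,\ y,\ M^{-1}\vt y\,,
\end{aligned}
\end{equation}
and that all these entries converge as $L\to\infty$. Put $\hat w_n=w_nn^{-d/2}=r^2n^{-5/2}$, so that $\sum_n\hat w_n^2\leq\eta$. The coefficients of $a^j$ in $A_{kl}$ and in $(l/k)^{\pm d/2}A_{kl}$ are then at most $C(2r)^{-j}\hat w_k\hat w_l$. Their Hilbert-Schmidt norms are thus at most $C\eta\,(2r)^{-j}$.

It follows that $G_T\prec I$ and $T^{-1}b_n^\#T\prec\sqrt I$. Since $D_n\geq I/C$ in the high shells, Eqs.~\eqref{basic} and \eqref{eta} give $T^{-1}G_{\rm cub}T\prec I$ and $T^{-1}ZT\prec I$. Since $D_n\leq CI$ in the middle shells, Eq.~\eqref{su11} gives $G_{\rm mid}\prec I$. Hence $G\prec I$. Through order $I$, the operator $\vt$ multiplies by numbers of size at most $CI$.

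We can now bound the three lines of Eq.~\eqref{P}. Let $\Theta_i=[(i+1)^2+\hat E]^{1/2}$.

\emph{First line.} The series $V$ and $Y_L$ are bounded by $I$ times a number that depends on $r$ and $n_0$ but not on $I$ or $L$. They are therefore $\prec I^2$ for large $I$. Equation~\eqref{ringdiff} gives
\begin{equation}
|{\cal R}_{n_1,L}-{\cal R}_{n_0,L}|_r\leq C\sum_{n_0<n\leq n_1}r^4n^{d-5}\leq Cn_1^{d-1}\leq CI\,.
\end{equation}
The whole line is thus $\prec I^2$.

\emph{Second line.} The last bound in Eq.~\eqref{fock} and its adjoint give $J^-\Theta_k^{-1}\prec1$ and $\Theta_i^{-1}J^+\prec1$. The same holds for the annihilation and creation parts of $(M^{-1}\vt y)\cdot X$. The factor $\nabla$ costs at most $CI$.

\emph{Third line.} Let $\mathfrak n={\rm diag}(n^{d/2})$. We have
$\mathfrak n^{-1}\Xi\,\mathfrak n^{-1}=(\mathfrak n^{-1}M^{-1}\mathfrak n)(\mathfrak n^{-1}\ep\,\mathfrak n^{-1})(\mathfrak nM^{-1}\mathfrak n^{-1})$,
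and each factor is $\prec1$ as an operator on $\ell^2$. By the Cauchy-Schwarz inequality and Eq.~\eqref{basic}, this line is $\prec1$ when placed between $\Theta_i^{-1}$ and $\Theta_k^{-1}$.

Let ${\cal P}_{ik}$ be the part of ${\cal P}$ that takes order $a^{\zeta+k}$ to order $a^{\zeta+i}$. Since $\|\Theta_i^{-1}\|\leq1/(i+1)$, the three bounds combine to
\begin{equation}
\label{Pbound}
r^{i-k}\,\bigl\|\Theta_i^{-1}{\cal P}_{ik}\Theta_k^{-1}\bigr\|_{{\cal F}_k}\leq C\Bigl(\frac I{k+1}\Bigr)^2\qquad(0\leq k<i\leq I)\,.
\end{equation}

We shall use an elementary consequence of the discrete Gronwall inequality. Suppose that nonnegative numbers obey $x_i\leq f+C\sum_{k<i}[I/(k+1)]^2x_k$ for $0\leq i\leq I$. Then
\begin{equation}
\label{gronwall}
x_i\leq f\prod_{k=1}^I\Bigl(1+\frac{CI^2}{k^2}\Bigr)\leq f\,(1+C)^I\Bigl(\frac{I^I}{I!}\Bigr)^2\leq f\,\bigl[e^2(1+C)\bigr]^I\,.
\end{equation}
First take $x_j=r^j\|(T^{\pm1})_j\|_{{\cal F}_{I-j}}$. The differential equations for $T^{\pm1}$ give $x_0=1$ and $jx_j\leq CI\sum_{k<j}x_k$, so $x_j\leq C^I$. Next take $x_i=r^i\|\Theta_i\chi_i\|$. By Eqs.~\eqref{denom}, \eqref{chi} and \eqref{Pbound}, the hypothesis holds with $f=C^I$. Hence $r^i\|\Theta_i\chi_i\|\leq C^I$. Finally $m_n/D_n\leq C$ in the high shells, so $\|\Delta\|\leq C^I$ on ${\cal F}_I$. Returning to $\varphi(\zeta)=\Delta T\chi$, we conclude that
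\begin{equation}
\label{key}
r^i\|\varphi_i\|\leq C^I\qquad(i\leq I)\,,\qquad\text{and in particular}\qquad\|\varphi_I\|\leq(C/r)^I\,.
\end{equation}
Although $\Delta$, $T$ and $\chi$ depend on $I$, the series $\varphi(\zeta)$ does not. The last bound therefore holds for all large $I$, uniformly in $L$.

The same estimates show that each $\varphi_i$ converges as $L\to\infty$. Fix a large $I\geq i$. The entries in Eq.~\eqref{entries} converge, and so do $\kappa_n$, $Y_L$ and ${\cal R}_{n_1,L}-{\cal R}_{n_0,L}$. The diagonal term $\sum_n\ep_nm_n$ does not depend on $L$. Every other sum over shells was bounded by a convergent sum independent of $L$. By dominated convergence, the operators in Eq.~\eqref{Pbound} and the coefficients of $T^{\pm1}$ converge in norm. The finite recursion \eqref{chi} then gives the convergence of $\Theta_i\chi_i$, and hence of $\varphi_i$.

For the spectrum we need one refinement:
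\begin{equation}
\label{keym}
r^i\|m_n^{1/2}\varphi_i\|\leq n^{-3/2}\,C^I\qquad(n>n_0,\ i\leq I)\,.
\end{equation}
For $n\leq n_1$ this follows from Eq.~\eqref{key}, because $n$ and $m_n$ are at most $7I$. For $n>n_1$, the operator $m_n=b_n^\dagger b_n$ commutes with $\Delta$, and $b_nT\chi=T\,(T^{-1}b_nT)\chi$. We have $\|b_n\chi_k\|\leq Cn^{-d/2}\|\Theta_k\chi_k\|$, while Eq.~\eqref{entries} gives $T^{-1}b_nT-b_n\prec\hat w_n\sqrt I$. Both $n^{-d/2}$ and $\hat w_n$ are at most $n^{-3/2}$, which proves Eq.~\eqref{keym}.

\subsection{Removal of the cutoff}

Given $a_*\geq1$, choose $r=2Ca_*$, where $C\geq1$ serves in both Eq.~\eqref{key} and Eq.~\eqref{keym}. On $0<a\leq a_*$ the series \eqref{source} is then dominated by a geometric series, uniformly in $L$. The prefactor $a^{\zeta+(1-p)/2}$ is bounded there, by our choice of the circle. Since each coefficient converges, $a^{(1-p)/2}\varphi(a)$ converges uniformly in ${\cal H}_0$. Since $\varphi_i\in{\cal F}_i$, this remains true after multiplication by any power of the graviton number.

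For finite $L$, the formal product $\psi=S\varphi$ solves Eq.~\eqref{WDW}, so it converges for all $a$ by Appendix~\ref{app:finite}. We check that its sum is $S(a)\varphi(a)$. For a real occupation-number state $\xi'$, the vector $S(a)\xi'$ is holomorphic in $|a|<r$, because $\operatorname{Re}\omega_n>0$ there for $n>n_0$. The components $\int\xi'\,S^{-1}\psi=\int(S\xi')\,\psi$ are thus given by convergent products of series, and these are the components of $\varphi$.

The product of all the dilations with $n>n_0$ is a unitary map from ${\cal H}_0$ onto ${\cal H}_a$. Hence $\Psi_L=a^{(1-p)/2}S\varphi$ converges in ${\cal H}_a$, uniformly for $a\leq a_*$. For a polynomial $P$ as in (i), the operator $S^{-1}PS$ is bounded by a power of the graviton number plus one, so $P\Psi_L$ converges as well.

The limit of $\varphi$ is a convergent series with the prescribed leading term and with bounded powers of $\ln a$. This gives the behavior of $\|\Psi(a)\|$ at small $a$. For a common $n_0$ it also gives the linear independence of the limits. Their combinations are analytic in $0<a<a_*$, so their zeros are isolated.

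So far the solution could depend on $a_*$, through $n_0$. Let $\Psi_L$ be the one built with $a_*=1$. Take a larger $a_*$, and let $\Psi_{\beta,L}$ be the solutions built for it, with a common $n_0$, for the finitely many leading terms with exponents in $\{\nu,\nu+1,\dots\}$. By Appendix~\ref{app:finite}, $\Psi_L=\sum_\beta\alpha_\beta(L)\Psi_{\beta,L}$. On $0<a\leq1$ all these functions converge, and the limits of the $\Psi_{\beta,L}$ are independent. Their Gram matrix $\int_0^1\dd a\,\langle\Psi_{\beta,L},\Psi_{\beta',L}\rangle$ thus has an invertible limit, and the $\alpha_\beta(L)$ converge. Therefore $\Psi_L$ converges up to the larger $a_*$. This proves (i) and (ii).

The wave functions can now be counted with Eq.~\eqref{indicial}. For $p\geq1$, which includes the Laplace-Beltrami ordering of Ref.~\cite{MMM},
\begin{equation}
\text{number of independent DeWitt wave functions}=\#\{\xi:\ E_\xi<2g_d\}\,.
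\end{equation}
There is none for $g_d\leq0$, and there is exactly one for $0<g_d\leq\min_n\omega_n(0)$. For $p<1$, every $\xi$ gives at least one. A solution with real $c>0$, as required in Refs.~\cite{MMN,MMM}, exists precisely when
\begin{equation}
g_d>0\,,\qquad\text{or}\qquad p<1\ \text{ and }\ g_d\geq-(1-p)^2/8\,.
\end{equation}
This is the constraint on the ordering asked for in Ref.~\cite{MMN}, written in terms of the renormalized coupling.

The ring term is needed for the expansion to have a limit. Expanding Eq.~\eqref{ring} gives
\begin{equation}
{\cal R}_{2,L}=-\frac{a^4}8\,\Sigma_L+{\cal O}(a^6)\,,\qquad\Sigma_L=\sum_{n=3}^LD_n\Bigl(\frac{f_{d-1}(n)}{f_d(n)}\Bigr)^2\,.
\end{equation}
If $f_{d-1}$ has full degree, $\Sigma_L$ grows like $\ln L$ for $d=4$ and like $L^{d-4}$ for $d>4$. Suppose that only the zero-point energy were subtracted. For the vacuum solution with $\nu>0$, the coefficient of $a^{\nu+4}$ in $\varphi$ would then change by $\Sigma_L\,\xi/[64(\nu+2)]$, and would diverge.

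\subsection{Power spectrum}

For $n>n_0$ the state is invariant under rotations of $q_n$, so $\langle\mathfrak h^2\rangle=\langle|q_n|^2\rangle/({\cal V}^2D_n)$. Moreover $S_n^{-1}|q_n|^2S_n=(D_n/2+2m_n+A_n^++A_n^-)/\omega_n(a)$. Hence
\begin{equation}
2{\cal V}^2\omega_n(a)\,\langle\mathfrak h^2\rangle=1+\frac2{D_n}\,\frac{\langle\varphi,(2m_n+A_n^++A_n^-)\varphi\rangle}{\|\varphi\|^2}\,.
\end{equation}
By Eq.~\eqref{su11}, $|\langle\varphi,A_n^\pm\varphi\rangle|\leq\|(m_n+D_n/2)^{1/2}\varphi\|\,\|m_n^{1/2}\varphi\|$. Summing Eq.~\eqref{keym} gives $\|m_n^{1/2}\varphi(a)\|={\cal O}(n^{-3/2})$, uniformly in $L$ and hence also in the limit. The correction is thus ${\cal O}(D_n^{-1/2}n^{-3/2})$, which proves (iii).

Since $(d+2)/2>2$, the error in Eq.~\eqref{spectrum} is small enough to resolve the first departure from scale invariance:
\begin{equation}
\langle\mathfrak h^2\rangle=\frac1{2{\cal V}\sqrt{f_d(n)}}\Bigl[1-\frac{a^2f_{d-1}(n)}{2f_d(n)}+o(n^{-2})\Bigr]\,.
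\end{equation}
The prefactor scales as $n^{-d}$ and is the single-mode value found in Ref.~\cite{MMM} for $a\to+0$. Here it is obtained at finite $a$, at fixed renormalized couplings, and with the backreaction of every tensor mode included.

\section{Conclusion}
\label{sec:concl}

The DeWitt wave function of HL cosmology survives the inclusion of all tensor harmonics, in every dimension $d\geq3$. A shift of the $d+1$ couplings already present in the minisuperspace potential removes all divergences of the wave function and of its correlation functions. The limit vanishes at the big bang, is normalizable at every finite scale factor, and has a scale-invariant spectrum at short wavelengths. The anisotropic scaling enters through Eq.~\eqref{disc}: a shell of large $n$ feels the scale factor only through $a/n$. As a result, the sum $\eta$ in Eq.~\eqref{eta} converges in every dimension.

These statements concern the model of Ref.~\cite{MMM}. The scalar graviton and the self-interactions of the tensor modes are omitted, and the $f_j$ are held fixed while the $g_j$ are shifted. The cutoff is placed on the harmonic number. A cutoff at fixed proper wavelength would in general add terms in $\ln a$ to the potential, and we have not treated that equation. Our counting refers to solutions of the series form \eqref{series}.

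\appendix

\section{DeWitt wave function with finitely many tensor modes}
\label{app:finite}

Here we keep any finite set of modes, for example the single mode of Ref.~\cite{MMM}. Constants may depend on this set.

The operator ${\cal W}_L$ differs from Eq.~\eqref{order0} by a polynomial in $a$ with terms of degree between $2$ and $2d$. Its coefficients are at most quadratic in the $q_n$. We solve ${\cal W}_L\psi(\zeta)=a^\zeta\xi$ as in Eq.~\eqref{source}. Then $\psi_i$ has at most $i$ more gravitons than $\xi$, and on such states the coefficients have norm at most $Ci$. By Eq.~\eqref{denom},
\begin{equation}
\|\psi_i\|\leq\frac Ci\,\max_{1\leq j\leq2d}\|\psi_{i-j}\|\,.
\end{equation}
For any $r$, the number $r^i\|\psi_i\|$ is thus eventually no larger than the maximum of its $2d$ predecessors, so the sequence is bounded. Hence $\sum_i\psi_ia^i$ is entire. It remains entire after multiplication by any power of the graviton number, so it converges in Schwartz space. The integral \eqref{contour} then gives, for each leading term, a smooth solution for all $a>0$.

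Conversely, take any formal series solution with exponent $\nu$. Its first coefficient is a polynomial in $x=\ln a$ that obeys $[(\nu+\partial_x)^2-\sigma+\hat E]F_0=0$. Its component along $\xi$ vanishes unless $\nu^2=\sigma-E_\xi$. In that case the component is constant if $\nu\neq0$, and at most linear in $x$ if $\nu=0$. Thus $a^\nu F_0$ is a finite combination of leading terms.

Subtracting any solutions with these leading terms raises the exponent by a positive integer. Since $(\nu+i)^2=\sigma-E_\xi$ holds for only finitely many pairs $(i,\xi)$, the remainder vanishes after finitely many steps. Solutions with distinct leading terms are independent. Therefore one solution for each leading term gives a basis, and every formal solution converges for all $a>0$. In particular, this proves for all $d$ the normalizability at finite $a$ that Ref.~\cite{MMM} observed numerically for $d=3$.

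\section{Renormalized vacuum energy}
\label{app:vac}

On the disc \eqref{disc} we have $\operatorname{Re}\ep_n^2\geq\ep_n(0)^2/2$, and $\Pi_n={\cal O}(a^4)$. By Cauchy's estimate, the coefficient of $a^j$ in $\Pi_n$ vanishes for $j<4$ and otherwise obeys
\begin{equation}
\label{Pij}
|\Pi_{n,j}|\leq\frac{C\,n^{2d-1}}{s^2+n^{2d}}\,(\rho n)^{-j}\,.
\end{equation}
For any $r>0$ and $n\geq2r/\rho$, this gives $|\Pi_n|_r\leq Cr^4n^{2d-5}/(s^2+n^{2d})$.

Suppose that $k\geq2r/\rho$ and that $\sum_{n>k}|\Pi_n|_r\leq1/2$ for all $s$. This holds for our chosen $r$ with $k=n_0$, and also for $k=2$ with $r$ small. On the ball $|\Pi|_r\leq1/2$, the map $\Pi\mapsto\ln(1-\Pi)$ has Lipschitz constant $2$. For $k'\geq k$, the logarithms in ${\cal R}_{k,L}$ and ${\cal R}_{k',L}$ therefore differ by at most $2\sum_{k<n\leq k'}|\Pi_n|_r$, which is integrable in $s$. It follows that
\begin{equation}
\label{ringdiff}
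|{\cal R}_{k',L}-{\cal R}_{k,L}|_r\leq C\sum_{k<n\leq k'}r^4n^{d-5}\,.
\end{equation}
By dominated convergence, this difference has a limit as $L\to\infty$.

We now split $Y_L$ of Eq.~\eqref{Y} at order $a^{2d}$. The part of order at most $2d$ is an $L$-independent polynomial plus $[{\cal R}_{n_0,L}-{\cal R}_{2,L}]_{\leq2d}$. It converges by the previous paragraph, applied with $k=2$ and a small radius.

Consider next the part of order greater than $2d$. The coefficient of $a^j$ in $D_n\omega_n$ is at most $Cn^{2d-1}(\rho n)^{-j}$. At fixed $r$, the shell $n$ thus contributes ${\cal O}(n^{-2})$ to $|\cdot|_r$, which is summable. For the ring energy we use the norm
\begin{equation}
\|F\|_{(s)}=\sum_j|F_j|\,r^j(1+s)^{\mu_j}\,,\qquad\mu_j=\min\Bigl(\frac{3j}{4d},\frac32\Bigr)\,.
\end{equation}
It is submultiplicative because $\mu_{i+j}\leq\mu_i+\mu_j$. For $0\leq\mu\leq2$, treating $s\leq n^d$ and $s>n^d$ separately gives $(1+s)^\mu n^{2d}/(s^2+n^{2d})\leq4n^{d\mu}$. Equation~\eqref{Pij} then yields
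\begin{equation}
\|\Pi_n\|_{(s)}\leq\frac Cn\sum_{j\geq4}\Bigl(\frac r{\rho\,n^{1/4}}\Bigr)^j\leq\frac{Cr^4}{n^2}\qquad\text{for } n^{1/4}\geq2r/\rho\,.
\end{equation}
For $n_0$ large we thus have $\sum_{n>n_0}\|\Pi_n\|_{(s)}\leq1/2$ for all $s$. The logarithm in ${\cal R}_{n_0,L}$ then has norm at most $\ln2$, and it converges in this norm as $L\to\infty$. Since $\mu_j=3/2$ for $j>2d$, its part of order greater than $2d$ is bounded in $|\cdot|_r$ by $(1+s)^{-3/2}$. This is integrable, so $Y_L$ converges in $|\cdot|_r$.

\section{Bogoliubov matrix}
\label{app:M}

With $M^{-2}=1+t$, Eq.~\eqref{riccati} becomes
\begin{equation}
\label{fixed}
t_{kl}=-\frac{2v_kv_l+(t\ep t)_{kl}}{\ep_k+\ep_l}\,.
\end{equation}
We solve it in the Banach space of matrices of power series with norm
\begin{equation}
[t]=\sup_{k,l}\frac{k^d+l^d}{w_kw_l}\,|t_{kl}|_{4r}\,.
\end{equation}
We use the inequalities
\begin{equation}
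\frac{k^d+l^d}{(k^d+j^d)(j^d+l^d)}\leq\frac2{j^d}\,,\qquad
\frac{j^d}{(k^d+j^d)(j^d+l^d)}\leq\frac1{j^d}\,.
\end{equation}
Together with Eqs.~\eqref{basic} and \eqref{eta}, they give
\begin{equation}
\label{algebra}
[tt']\leq2\eta[t][t']\,,\qquad
|(t\ep t')_{kl}|_{4r}\leq C\eta[t][t']\,w_kw_l\,,\qquad
|(tu)_k|_{4r}\leq\eta[t]\,w_k\sup_l\frac{|u_l|_{4r}}{w_l}\,.
\end{equation}
A geometric series and Eq.~\eqref{basic} also give $|(\ep_k+\ep_l)^{-1}|_{4r}\leq C/(k^d+l^d)$.

The right-hand side of Eq.~\eqref{fixed} therefore has norm at most $C_1+C\eta[t]^2$, with $C_1$ independent of $r$, $I$ and $L$. For small $\eta$ it maps the ball $[t]\leq2C_1$ into itself, with Lipschitz constant at most $1/2$. Iteration from $t=0$ gives a solution. It is symmetric, has real coefficients, is ${\cal O}(a^4)$, and vanishes if $k>L$ or $l>L$.

We define the powers $M^\alpha=(1+t)^{-\alpha/2}$ by binomial series. By Eq.~\eqref{algebra} these converge, with $[M^\alpha-1]\leq C$ for $\alpha=\pm1,2$. We also have $|\vt F|_{2r}\leq|F|_{4r}$, and Eq.~\eqref{algebra} holds equally with radius $2r$. This proves Eq.~\eqref{entries}.

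Finally, each iterate of Eq.~\eqref{fixed} converges entrywise as $L\to\infty$, by dominated convergence in the sum over $j$. The iteration and the binomial series converge uniformly in $L$. Hence all entries in Eq.~\eqref{entries} converge.

\end{document}
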